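\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Mhat}{\hat M}
\newcommand{\Wt}{\widetilde W}
\newcommand{\hso}{h_{S^1}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Boundary Localization in All Complex Oriented Theories]
{Localization for Manifolds with Boundary in All Complex Oriented Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a localization formula for stably complex $S^1$-manifolds with
boundary that is valid in every complex oriented cohomology theory. It
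computes $N^{\lceil d/2\rceil}$ times any integral over the $d$-dimensional
quotient of the boundary, where $N$ is the least common multiple of the
orders of the finite stabilizers. This factor is optimal. We also determine
exactly which theories allow it to be omitted. The method applies to all
compact Lie groups, and gives an integral Jeffrey--Kirwan formula for torus
quotients with the same optimal factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Kalkman \cite{Kalkman} showed, in Borel cohomology with real coefficients,
that integrals over the quotient of the boundary of an $S^1$-manifold can be
computed at the fixed points. Metzler \cite[Theorem 1]{Metzler} carried this
over to those complex oriented theories which possess what he calls a residue
map. That hypothesis is restrictive: it already fails for integral
cohomology. Here we find out what is true without it.

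The problem is as follows. Let $M$ be a compact connected $S^1$-manifold with
nonempty boundary on which the action is free. Put $X=\partial M/S^1$, with
quotient map $q$, and let $\F$ be the set of components of $M^{S^1}$. Given a
complex oriented equivariant theory $\hso(-)$ with underlying theory $h(-)$,
we wish to compute
\[
  \kappa(\alpha)=\int_X (q^*)^{-1}(\alpha|_{\partial M})\in h(*),
  \qquad \alpha\in\hso(M).
\]
Suppose $M$ is stably complex. Let $N$ be the least common multiple of the
orders of its finite stabilizers, and let $s=\lceil\frac12\dim X\rceil$. Our
main formula, Theorem \ref{thm:circle}, says that in \emph{every} such theory
\begin{equation}\label{eq:main}
  N^s\,\kappa(\alpha)=\sum_{F\in\F}\int_F\Res\,(\alpha|_F\cdot\theta_F).
\end{equation}
Here $\Res$ is Quillen's residue, and $\theta_F$ is a polynomial in $u^{-1}$
over the integral cobordism ring $MU^*(F)$, depending only on $N$, $F$ and
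the normal bundle $\nu_F$. The integers that can stand in place of $N^s$ are
exactly its multiples (Proposition \ref{prop:sharp}). One cannot obtain
\eqref{eq:main} by clearing denominators in the rational formula, because the
polar part of $N^s/e(\nu_F)$ need not be integral in cobordism. We construct
$\theta_F$ geometrically, and do not give a closed expression for it in
general. The construction works for any compact Lie group
(Theorem \ref{thm:general}).

Two further results concern $\kappa(\alpha)$ itself, and need only the
orientation hypothesis of \cite{Metzler}. Theorem \ref{thm:ideal} computes
$\kappa(\alpha)$ from the fixed points modulo an explicit ideal
$I\subset h(*)$, and shows that no smaller ideal will do. Thus $I=0$ is the
necessary and sufficient condition that replaces the existence of a residue
map. Theorem \ref{thm:plocal} recovers $\kappa(\alpha)$ in all theories from
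the fixed sets of the subgroups of prime order.

The formulas of Jeffrey--Kirwan \cite{JK} and Guillemin--Kalkman \cite{GK},
like Kalkman's, use coefficients in a field of characteristic zero. The
$K$-theory case of Metzler's theorem appears as a wall-crossing formula in
\cite{GW}. For closed manifolds, Bai and Pomerleano \cite{BP} prove
localization in a class of complete local theories of finite height. We take
from Ginzburg, Guillemin and Karshon \cite{GGK} the idea that such formulas
come from cobordisms of orbifolds. Abouzaid and Bai \cite{AB} turn stably
complex orbifolds into manifolds in a bordism invariant way. Their manifolds
map to the coarse space, however, and so do not receive arbitrary equivariant
classes. We use covers instead, in the spirit of Kresch and Vistoli
\cite{KV}. The new point is that the covers can be made compatible with
bordism and of degree exactly $N^s$.

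Section \ref{sec:cover} constructs the covers and Section \ref{sec:bordism}
proves their bordism invariance. Section \ref{sec:residues} fixes our
conventions on cohomology theories and residues. The localization formula and
its optimality are proved in Section \ref{sec:formula}, and the formulas for
$\kappa(\alpha)$ itself in Section \ref{sec:exact}. Section \ref{sec:appl}
treats symplectic quotients by tori.

\section{A Covering Construction}
\label{sec:cover}

Let $G$ be a compact Lie group with Lie algebra $\mathfrak g$, and fix an
integer $s\ge0$. If $G$ acts on a manifold $W$ with finite stabilizers $G_x$,
we write $HW=TW/\mathfrak g$ for the horizontal bundle. A stable complex
structure on a $G$-vector bundle is an invariant complex structure on its sum
with some $\R^a$ carrying the trivial action, taken up to homotopy and
stabilization.

\begin{Def}
A compact $G$-manifold $W$, possibly with boundary, is
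\textbf{$N$-admissible} if
\begin{enumerate}
\item all stabilizers are finite, of order dividing $N$;
\item the points with trivial stabilizer are dense;
\item $HW$ is given a stable complex structure;
\item $\dim W-\dim G\le 2s+1$.
\end{enumerate}
\end{Def}

The boundary of an $N$-admissible manifold is $N$-admissible. We will replace
$W$ by a $1$-admissible, that is free, manifold mapping to it.

\subsection{Modifications}\label{subsec:mod}
Let $W$ be $N$-admissible. Suppose we are given subgroups $K_x\subset G_x$
such that $K_{gx}=gK_xg^{-1}$, and $K_v=K_x\cap G_v$ for $v$ in a slice at
$x$. Suppose that $|K_x|\le n$ everywhere, where $n>1$, and put
\[
  Y=\{x\in W:\ |K_x|=n\}.
\]
A slice at a point outside $Y$ misses $Y$. A slice at $y\in Y$ meets $Y$ in
its $K_y$-fixed subspace. Hence $Y$ is a compact invariant submanifold,
meeting $\partial W$ transversally. Its normal space $\nu_y$ is the sum of
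the nontrivial $K_y$-isotypic parts of $HW_y$. So $\nu$ is a complex bundle,
$HY$ is stably complex, and $\nu_y^{K_y}=0$. By (2) we have $\nu_y\ne0$, so
\emph{$Y$ has codimension at least two}.

Let $\nu=\bigoplus\nu_j$ be an invariant splitting, with typical fiber
$V=\bigoplus V_j$. (We work separately over each component of $Y/G$.) Let
$Z$ be a complex manifold with a proper, $\prod U(V_j)$-equivariant
holomorphic map $Z\to V$ which is an isomorphism over $V\setminus0$. Assume
that the fiber over $0$ is the support of an invariant effective divisor $E$.
Identify a tubular neighborhood of $Y$ equivariantly with $\nu$, and replace
it by the associated bundle with fiber $Z$. This gives a compact $G$-manifold
$\Wt$ and an equivariant map $\Wt\to W$ which is a diffeomorphism over
$W\setminus Y$. We call it a \textbf{modification}.

On the tubular neighborhood, $HW$ is an extension of the pullback of $HY$ by
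the complex vertical tangent bundle. Radial contraction gives a homotopy from
the given stable complex structure to the one defined by this extension. The
same description applies to the bundle with fiber $Z$, so $H\Wt$ is stably
complex. Stabilizers in $\Wt$ are subgroups of those in $W$, and the preimage
of $Y$ is nowhere dense. Thus $\Wt$ is $N$-admissible.

The line bundle $\OO(E)$ on $Z$ has an invariant section which vanishes only
along $E$. It therefore defines an equivariant line bundle on $\Wt$, again
written $\OO(E)$, which is equivariantly trivial over $W\setminus Y$.

Our first use of this is the abelianization procedure of Bergh and Rydh
\cite{BR}, which was adapted to smooth orbifolds in \cite{AB}.

\begin{lemma}\label{lem:abelian}
A sequence of modifications makes all stabilizers abelian.
\end{lemma}
\begin{proof}
We keep a list of equivariant line bundles, initially empty, and let $K_x$ be
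the subgroup of $G_x$ acting trivially on all their fibers at $x$. For
$n=N,N-1,\dots,2$ in turn, assume that $|K_x|\le n$ everywhere. Modify along
$Y$, taking for $Z$ the blowup of $V$ at the origin. Pull back the list and
add $\OO(E)$ to it.

Over $W\setminus Y$ the groups $K_x$ are unchanged. At a line
$\ell\subset\nu_y$ the new group consists of the elements of $K_y$ fixing
$\ell$ pointwise, and this is a proper subgroup because $\nu_y^{K_y}=0$. So
now $|K_x|\le n-1$ everywhere. At the end each stabilizer acts faithfully on
a sum of lines.
\end{proof}

The next lemma is the key step. It provides a single line bundle which
detects a character of order $p$ of every stabilizer whose $p$-part is as
large as possible.

\begin{lemma}\label{lem:line}
Let $W$ be $N$-admissible with abelian stabilizers. Write $N=p^kN'$, with $p$
prime, $k\ge1$ and $p\nmid N'$. There are a modification $\Wt$ and an
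equivariant line bundle $L$ on $\Wt$ such that
\begin{enumerate}
\item every stabilizer $G_z$ acts trivially on $L_z^{p}$;
\item if $p^k$ divides $|G_z|$, then $G_z$ acts nontrivially on $L_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take for $K_x$ the Sylow $p$-subgroup of $G_x$, and take $n=p^k$. For
$0\le j<k$, let $\nu_j\subset\nu$ be the sum of the weight spaces on which
$K_y$ acts by a character of order $p^{j+1}$. Let
$\mathfrak m_j\subset\C[V]$ be the ideal generated by $V_j^*$, and put
\[
  \mathfrak a=\sum_j\mathfrak m_j^{\,p^j}.
\]
This ideal is invariant under $\prod GL(V_j)$ and vanishes only at the
origin.

We use equivariant principalization (\cite[Theorem 1.0.1]{Wlodarczyk},
\cite[Chapter 3]{Kollar}): a nonzero ideal on a smooth complex variety,
invariant under an algebraic group, becomes invertible after an equivariant
sequence of blowups in smooth centers, which is an isomorphism away from the
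zero set of the ideal. We obtain $Z\to V$ with $\mathfrak a\OO_Z=\OO(-E)$. We
fix one such $Z$ for each $p$ and each list of dimensions $\dim V_j$. Let
$\Wt$ be the resulting modification and put $L=\OO(E)^{N'}$.

Over $W\setminus Y$ there is nothing to prove. Let $z$ lie over $y\in Y$.
Identify $\nu_y$ with $V$, and choose coordinates on each $V_j$ which
diagonalize $G_y$. The ideal $\mathfrak a\OO_{Z,z}$ is a principal ideal of a
local ring, so one of the monomial generators of $\mathfrak a$ generates it.
Say this is $m=\prod x_i^{a_i}$, where the $x_i$ are coordinates on $V_j$ and
$\sum a_i=p^j$. Write $x_i^{p^j}=mw_i$ with $w_i\in\OO_{Z,z}$. Then
$\prod w_i^{a_i}=1$, so some $w_i$ is a unit, and the corresponding
$x_i^{p^j}$ is also a generator.

Let $\chi$ be the character of $G_y$ on the $i$-th coordinate axis. We have
shown that $G_z\subset G_y$ acts on $L_z$ by the restriction of
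$\chi^{p^jN'}$. This character is trivial on the prime-to-$p$ part of $G_y$,
and has order exactly $p$ on $K_y$. This proves (1). If $p^k$ divides
$|G_z|$, then $G_z\supset K_y$, which proves (2).
\end{proof}

\subsection{Branched covers}
With $\Wt$ and $L$ as in Lemma \ref{lem:line}, put
$Y'=\{z\in\Wt:\ p^k \text{ divides } |G_z|\}$. Call an invariant section
$\sigma=(\sigma_1,\dots,\sigma_s)$ of $(L^p)^{\oplus s}$ \textbf{good} if it
has no zero on $Y'$ and the equations defining
\[
  W'=\{(z,t_1,\dots,t_s)\in L^{\oplus s}:\ t_i^p=\sigma_i(z)
       \text{ for all } i\}
\]
are transverse, both on $L^{\oplus s}$ and on its boundary.

\begin{lemma}\label{lem:cover}
Good sections exist, and every good section over $\partial\Wt$ extends to a
good section over $\Wt$. For a good section, $W'$ is an $(N/p)$-admissible
manifold of the same dimension as $W$.
\end{lemma}
\begin{proof}
Stabilizers act trivially on $L^p$, so finitely many invariant sections span
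all its fibers. By Sard's theorem, adding a generic linear combination of
these to each component of any invariant $\sigma$ makes the equations
transverse, and also makes $\sigma|_{Y'}$ transverse to zero. Since $Y'$ has
codimension at least two, the zero set of $\sigma|_{Y'}$ then has dimension
at most
\[
  (\dim G+2s+1)-2-2s<\dim G.
\]
But it is a union of orbits of dimension $\dim G$, so it is empty. For the
relative statement, extend the given section as a product over an equivariant
collar, and perturb only outside a smaller collar.

The manifold $W'$ is compact and of the same dimension as $\Wt$. The
stabilizer of $(z,t)$ is a subgroup of $G_z$. If $z\notin Y'$, then $|G_z|$
already divides $N/p$. If $z\in Y'$, then some $t_i$ is nonzero, and the
stabilizer has index $p$ in $G_z$ by Lemma \ref{lem:line}.

The map $W'\to\Wt$ has finite fibers. By the constant rank theorem it is a
local diffeomorphism on a dense open set, so the free points of $W'$ are
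dense. Finally, on $W'$ we have
\[
  HW'\oplus(L^p)^{\oplus s}\cong H\Wt\oplus L^{\oplus s}.
\]
The spanning sections make $L^p$ a summand of a trivial bundle with trivial
action. Adding $s$ copies of its complement to both sides gives $HW'$ a
stable complex structure.
\end{proof}

\section{Bordism Invariance}
\label{sec:bordism}

Let $W$ be $N$-admissible. Apply Lemma \ref{lem:abelian}, omitting this step
if $G$ is abelian. Then apply Lemmas \ref{lem:line} and \ref{lem:cover} once
for each prime factor of $N$, counted with multiplicity and taken in
increasing order. The result is a free $G$-manifold $W^\sharp$, with stably
complex quotient and with an equivariant map $W^\sharp\to W$. We call any
result of this procedure a \textbf{free cover} of $W$. Each step is carried
out even if its center $Y$ is empty.

\begin{proposition}\label{prop:extend}
Every free cover of $\partial W$ is the boundary of a free cover of $W$.
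\end{proposition}
\begin{proof}
We extend one step at a time. The center $Y$ and the splitting of $\nu$ are
determined by the stabilizers and their actions on the bundles already
constructed. They are therefore products on an equivariant collar, and they
restrict to the corresponding objects for the boundary. The model $Z$ depends
only on the step and on the ranks of the $\nu_j$.

It remains to extend the choices. Invariant metrics and connections extend by
partitions of unity. Equivariant tubular neighborhoods of $\partial Y$ are
unique up to isotopy, so any one of them extends to a tubular neighborhood of
$Y$, by inserting an isotopy in the collar. Good sections extend by Lemma
\ref{lem:cover}. The rules defining the line bundles and the stable complex
structures commute with restriction to the boundary.
\end{proof}

Write $P_G=EG\times_GP$ for the Borel construction. If $P$ is closed and
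$N$-admissible, a free cover gives a map $P^\sharp/G\to P_G$, unique up to
homotopy.

\begin{thm}\label{thm:psi}
Let $P$ be a closed $N$-admissible manifold with $d=\dim P-\dim G\le2s$. For
given $N$ and $s$, the class
\[
  \Psi(P)=[P^\sharp/G\to P_G]\in MU_d(P_G)
\]
is independent of the free cover. It is additive under disjoint union and
changes sign with the stable complex structure. Moreover:
\begin{enumerate}
\item if $G$ acts freely, then $\Psi(P)=N^s[P/G]$;
\item if $P=\partial W$ with $W$ $N$-admissible, then $\Psi(P)$ maps to zero
in $MU_d(W_G)$.
\end{enumerate}
\end{thm}
\begin{proof}
The construction commutes with disjoint unions and with reversal of the
stable complex structure. By Proposition \ref{prop:extend}, statement (2)
holds for the class of any free cover. Applying this to $P\times[0,1]$, which
is admissible because $d+1\le2s+1$, shows that two free covers of $P$ give
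the same class.

If the action is free, all centers are empty and each $L$ is trivial. We may
then take $\sigma_i=1$, so that the step for the prime $p$ replaces the
manifold by $p^s$ copies of itself. This proves (1).
\end{proof}

\section{Cohomology Theories and Residues}
\label{sec:residues}

By a \textbf{theory} we mean a graded commutative multiplicative cohomology
theory $h_G(-)$ on finite $G$-CW pairs, together with a non-equivariant one
$h(-)$ and a multiplicative transformation of cohomology theories
$q^*:h(Y/G)\to h_G(Y)$ which is an isomorphism for free $Y$. Both are to have
natural multiplicative Thom classes for complex vector bundles (equivariant
ones in the case of $h_G$), and $q^*$ is to preserve them. This is the
setting of \cite{Metzler}, except that we need no K\"unneth formula for
trivial actions. Examples are equivariant $K$-theory, homotopical equivariant
cobordism, and the Borel theory $h_G(Y)=h(Y_G)$ of any complex oriented $h$.
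We write $\int$ for Gysin maps to a point and $e$ for Euler classes.

A class in $MU_*(Y_G)$ is represented by a principal bundle $P\to B$ over a
closed stably complex manifold, with an equivariant map $f:P\to Y$. The
formula
\[
  \langle\alpha,[B]\rangle=\int_B(q^*)^{-1}f^*\alpha
\]
defines a natural pairing of $h_G(Y)$ with $MU_*(Y_G)$. In this notation
$\kappa(\alpha)=\langle\alpha,[X]\rangle$.

Now let $G=S^1$, and put $A=h(*)$ and $R=\hso(*)$. Let $\C_n$ be the
representation of weight $n$, and let $u=e(\C_1)$. We write $D(V)$ and $S(V)$
for unit discs and spheres. The restriction $R\to\hso(S^1)=A$ is split
surjective. The Gysin sequences of $S(\C_{\pm1})$ therefore show that
$R=A\oplus uR$, that $u$ is not a zero divisor, and that $e(\C_{-1})$ is a
unit multiple of $u$.

If the action on $B$ is trivial, pulling back to the free spaces
$B\times S(\C_1^{j+1})$ defines an \textbf{expansion}
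$\hso(B)\to h(B)[[u]]$, which commutes with integration over $B$. For a line
bundle $\lambda$ on $B$ it takes $e(\C_n\otimes\lambda)$ to
$[n](u)+_he(\lambda)$. Here $+_h$ is the formal group law of $h$, and
$[n](u)$ is its $n$-series.

Let $\omega(u)\,du$ be the invariant differential, so that
$\omega(u)^{-1}=\partial_y(u+_hy)|_{y=0}$. Following Quillen \cite{Quillen},
for a Laurent series $f$ we put
\[
  \Res f=\text{the coefficient of $u^{-1}$ in } f(u)\,\omega(u).
\]
Through the expansion this defines $\Res:R[u^{-1}]\to A$, which vanishes on
$R$. This map exists in every theory. Mishchenko's formula
$\omega(u)=\sum[\CP^j]u^j$ (see \cite{Quillen}) gives
\begin{equation}\label{eq:quillen}
  \int_{\CP^j}f(u)=\Res\,(u^{-j-1}f),\qquad f\in A[[u]].
\end{equation}

If $M$ is a stably complex $S^1$-manifold, then away from the fixed points
$TM=HM\oplus\R$, so $HM$ is stably complex. On a free boundary
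$TM=q^*TX\oplus\C$, where $1,i\in\C$ are the outward normal and the generator
of the action. We fix signs by giving $X$ the resulting stable complex
structure.

We will use one family of examples twice. Let $Q$ be a closed stably complex
$S^1$-manifold, and let $M=D(\C_1^{j+1})\times Q$. Then $X$ is a bundle over
$\CP^j$ with fiber $Q$. Integrating along the fiber and using
\eqref{eq:quillen}, we get
\begin{equation}\label{eq:product}
  \kappa(\alpha)=\pm\Res\Big(u^{-j-1}\int_Q\alpha\Big),
  \qquad\alpha\in\hso(Q)=\hso(M).
\end{equation}
When $Q=S(V)$ for a complex representation $V$, the Gysin sequence shows that
the values of $\int_Q$ are exactly the elements of $R$ annihilated by $e(V)$.

\section{The Localization Formula}
\label{sec:formula}

\begin{thm}\label{thm:general}
Let a compact Lie group $G$ act on a compact manifold $M$, freely on the
boundary, and put $X=\partial M/G$. Let $M_\infty$ be the set of points with
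infinite stabilizer. Assume that on $M\setminus M_\infty$ the free points are
dense, the horizontal bundle is stably complex, and the orders of the
stabilizers divide $N$. Put $s=\lceil\frac12\dim X\rceil$.

Let $U_1,\dots,U_r$ be disjoint compact invariant submanifolds of codimension
zero in the interior of $M$, whose interiors cover $M_\infty$. Then for every
theory and every $\alpha\in h_G(M)$,
\[
  N^s\kappa(\alpha)
   =\sum_i\big\langle\alpha|_{\partial U_i},\Psi(\partial U_i)\big\rangle.
\]
The $i$-th term is unchanged if $U_i$ is shrunk to a smaller such
neighborhood of $U_i\cap M_\infty$.
\end{thm}
\begin{proof}
The complement $W$ of the interiors of the $U_i$ is $N$-admissible. Its
boundary consists of $\partial M$ and the negatives of the $\partial U_i$. By
Theorem \ref{thm:psi},
\[
  N^s[X]=\sum_i\Psi(\partial U_i)\quad\text{in } MU_*(W_G).
\]
Now pair with $\alpha$. For the last statement, apply Theorem
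\ref{thm:psi}(2) to the region between the two neighborhoods.
\end{proof}

In general $M_\infty$ cannot be replaced by the fixed set: the standard
action of $S^1\times S^1$ on $S^1\times D^2$ has no fixed points, and its $X$
is a point. For the circle the two sets coincide, and we get the formula of
the introduction.

\begin{thm}\label{thm:circle}
Let $M$ be a compact connected stably complex $S^1$-manifold with nonempty
boundary, on which the action is free. Let $N$ be a common multiple of the
orders of the finite stabilizers, and put $s=\lceil\frac12\dim X\rceil$. For
each $F\in\F$ there is a class
\[
  \theta_F\in u^{-1}MU^*(F)[u^{-1}],
\]
depending only on $N$, the stably complex manifold $F$ and the equivariant
complex bundle $\nu_F$, such that for every theory and every
$\alpha\in\hso(M)$,
\[
  N^s\kappa(\alpha)=\sum_{F\in\F}\int_F\Res\,(\alpha|_F\cdot\theta_F).
\]
\end{thm}
\begin{proof}
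The free points are dense by the principal orbit theorem. So Theorem
\ref{thm:general} applies, with the disc bundles $D(\nu_F)$ as the $U_i$. The
term for $F$ is $\langle\alpha|_F,\xi_F\rangle$, where $\xi_F$ is the image
of $\Psi(S(\nu_F))$ in $MU_*(F\times\CP^\infty)$. The classes $[\CP^j]$ form
a basis of $MU_*(\CP^\infty)$. By Poincar\'e duality on $F$ there is thus a
unique finite expression
\[
  \xi_F=\sum_j(\theta_{F,j}\cap[F])\times[\CP^j],
  \qquad\theta_{F,j}\in MU^{\mathrm{even}}(F).
\]
Put $\theta_F=\sum_j\theta_{F,j}u^{-j-1}$. Mapping it to $h(F)[u^{-1}]$ by
the complex orientation, and using \eqref{eq:quillen}, we obtain
$\langle\alpha|_F,\xi_F\rangle=\int_F\Res(\alpha|_F\cdot\theta_F)$.
\end{proof}

For example, let $F$ be an isolated fixed point with
$\nu_F=\C_1\oplus\C_N^s$, and call the coordinates $v,w_1,\dots,w_s$. In
Lemma \ref{lem:line} for $S(\nu_F)$ we have $Y=\{v=0\}$, $Z=V$ and
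$L=\C_{N/p}$. We may take $\sigma_i=w_i$, and the cover $t_i^p=w_i$ is then
the sphere $S(\C_1\oplus\C_{N/p}^s)$. Continuing, we arrive at
$S(\C_1^{s+1})$, so $\theta_F=u^{-s-1}$. By contrast, for $N=2$ and $s=1$ we
have in rational cobordism
\[
  \frac{N^s}{e(\nu_F)}=\frac{2}{u\,[2](u)}
    =u^{-2}+\tfrac12[\CP^1]\,u^{-1}+\cdots,
\]
whose polar part is not integral.

\begin{proposition}\label{prop:sharp}
For all $N\ge2$ and $d\ge1$ there is a manifold $M$ as in Theorem
\ref{thm:circle}, with $\dim X=d$, and a class
$\alpha\in H^*_{S^1}(M;\Z/N^s)$ which vanishes on $M^{S^1}$ and has
$\kappa(\alpha)=\pm1$. Hence a fixed point formula for $c\,\kappa(\alpha)$,
with $c\in\Z$ depending only on $N$ and $d$, can hold in all theories only if
$N^s$ divides $c$.
\end{proposition}
\begin{proof}
Take $M=D(\C_1)\times Q$. By \eqref{eq:product} we need a class on $Q$ which
has integral $1$ and vanishes at the fixed points.

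If $d=2s$, let $Q=\PP(\C_0\oplus\C_N)^s$ and let $\alpha$ be the equivariant
Poincar\'e dual of a fixed point. Its restriction to any fixed point is $0$
or $\pm N^su^s$, and the latter is also $0$. If $d=2s-1$, let $Q=S(\C_N^s)$.
This has no fixed points, and it has a class of integral $1$ because
$e(\C_N^s)=N^su^s=0$. In both cases the finite stabilizers in $M$ have order
$1$ or $N$.
\end{proof}

\section{Removing the Factor $N^s$}
\label{sec:exact}

In this section $G=S^1$, and $M$ need not be stably complex. Following
\cite{Metzler}, let $\Mhat$ be the closed manifold obtained by attaching to
$M$ the disc bundle of the circle bundle $\partial M\to X$. It contains $X$
as a fixed submanifold, whose normal bundle $\nu_X$ we regard as a complex
line bundle of weight $-1$. We say that $M$ is \textbf{$\hso$-oriented} if
$\Mhat$ has an $\hso$-orientation which restricts along $X$ to the product of
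the complex orientation of $\nu_X$ and an $h$-orientation of $X$. A stably
complex $M$ is oriented in every theory, since the structure
$TX\oplus\nu_X$ on the disc bundle matches $q^*TX\oplus\C$ on $\partial M$.

Let $\cS\subset R$ be the multiplicative set generated by the $e(\C_n)$ with
$n\ne0$. For a prime $p$, let $\cS_p$ be the one generated by the $e(\C_n)$
with $p\nmid n$. Let $(\cS',Y)$ be either $(\cS,M^{S^1})$ or
$(\cS_p,M^{\Z/p})$. Then $Y$ is a closed manifold in the interior of $M$.

The theory $\cS'^{-1}\hso(-)$ vanishes on every orbit of $\Mhat$ outside
$Y\cup X$, because $e(\C_n)$ vanishes on an orbit with stabilizer $\Z/n$. So
restriction to $Y\cup X$ and pushforward from it become isomorphisms after
inverting $\cS'$. This gives the usual localization formula \cite{Dieck}
\begin{equation}\label{eq:closed}
  \int_{\Mhat}\gamma=\int_Y\frac{\gamma|_Y}{e(\nu_Y)}
      +\int_X\frac{\gamma|_X}{e(\nu_X)}\quad\text{in }\cS'^{-1}R.
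\end{equation}
Here $\nu_Y$ is given an invariant complex structure, which orients $Y$. Such
a structure exists unless $p=2$ and $M$ is not stably complex. In that case
the $Y$ term is to be read as the integral of the unique class in
$\cS'^{-1}\hso(D(\nu_Y),S(\nu_Y))$ which restricts to $\gamma|_Y$.

The following lemma is Metzler's argument, with Quillen's residue in place of
a residue map.

\begin{lemma}\label{lem:g}
Let $M$ be $\hso$-oriented and let $\alpha\in\hso(M)$. There is an element
$g\in R[u^{-1}]$ with $\Res g=\kappa(\alpha)$ whose image in $\cS'^{-1}R$ is
$\int_Y\alpha|_Y/e(\nu_Y)$.
\end{lemma}
\begin{proof}
Put $\beta=(q^*)^{-1}(\alpha|_{\partial M})\in h(X)$. By Mayer--Vietoris,
some $\gamma\in\hso(\Mhat)$ restricts to $\alpha$ on $M$ and to $\beta$ on
$X$. Write $\nu_X=\C_{-1}\otimes\lambda$ and $y=e(\lambda)$. The class
$e(\nu_X)-e(\C_{-1})$ vanishes at each point of $X$, so it is nilpotent.
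Hence $e(\nu_X)$ is invertible as soon as $u$ is, and we may put
\[
  g=\int_{\Mhat}\gamma-\int_X\frac{\beta}{e(\nu_X)}\in R[u^{-1}].
\]
By \eqref{eq:closed}, this has the required image.

The expansion of $e(\nu_X)$ is $y-_hu=(u-y)\,w(u,y)$, where $w$ is an
invertible power series. Differentiating at $u=y$ gives $w(y,y)=-\omega(y)$.
As $y$ is nilpotent, $(u-y)^{-1}=\sum y^iu^{-i-1}$, and so
\begin{equation}\label{eq:minusone}
  \Res\frac1{y-_hu}=\frac{\omega(y)}{w(y,y)}=-1.
\end{equation}
Therefore $\Res g=\int_X\beta=\kappa(\alpha)$.
\end{proof}

\subsection{Fixed points of the circle}

\begin{Def}
Let $J$ be the kernel of $R\to\cS^{-1}R$. The \textbf{obstruction ideal} of
the theory is $I=\Res(J[u^{-1}])\subset A$.
\end{Def}

Since $\omega(0)=1$, this is the ideal generated by all coefficients of the
expansions of elements of $J$. The image of $R[u^{-1}]$ in $\cS^{-1}R$ is
$R'=R[u^{-1}]/J[u^{-1}]$, so $\Res$ induces a map $R'\to A/I$.

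\begin{thm}\label{thm:ideal}
For every theory, every $\hso$-oriented $M$ and every $\alpha\in\hso(M)$, the
sum below lies in $R'$, and
\[
  \kappa(\alpha)\equiv
   \Res\Big(\sum_{F\in\F}\int_F\frac{\alpha|_F}{e(\nu_F)}\Big)\pmod I.
\]
Every element of $I$ equals $\kappa(\alpha)$ for some class $\alpha$ on a
stably complex $M$ without fixed points. In particular, $\kappa$ is always
determined by the fixed point data if and only if $I=0$.
\end{thm}
\begin{proof}
The congruence is Lemma \ref{lem:g} with $\cS'=\cS$. Any element of $I$ has
the form $\Res(u^{-j-1}f)$ with $j\ge0$ and $f\,e(V)=0$, for some nonzero
representation $V$ without trivial summand. Choose $\alpha\in\hso(S(V))$ with
integral $\pm f$, and apply \eqref{eq:product} to
$M=D(\C_1^{j+1})\times S(V)$.
\end{proof}

This contains \cite[Theorem 1]{Metzler}. A residue map in the sense of that
paper is an $A$-linear map $\rho:\cS^{-1}R\to A$ which vanishes on $R$ and,
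applied coefficientwise, sends $e(\C_{-1}\otimes\lambda)^{-1}$ to $-1$ for
the universal line bundle $\lambda$ on each $\CP^n$. The coefficient of
$e(\lambda)^j$ in this class has leading term $-u^{-j-1}$, so these
coefficients span $R[u^{-1}]/R$ over $A$. By \eqref{eq:minusone}, $\rho$ must
agree with $\Res$ on $R[u^{-1}]$. Hence $I=0$, and the congruence becomes
Metzler's formula.

The ideal $I$ can usually be read off from the formal group law.

\begin{proposition}\label{prop:I}
If no $[n](u)$ with $n\ge1$ is a zero divisor in $A[[u]]$, then $I=0$. For a
Borel theory the converse holds. For a Borel theory with $A$ commutative and
Noetherian,
\[
  I=\{a\in A:\ \mathfrak c_n^{\,m}a=0\text{ for some }m,n\ge1\},
\]
where $\mathfrak c_n$ is the ideal generated by the coefficients of $[n](u)$.
\end{proposition}
\begin{proof}
The expansion of an element of $J$ is killed by a product of series $[n](u)$.
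This gives the first claim. For a Borel theory $R=A[[u]]$, so $I=0$ means
$J=0$, which gives the second.

Let $\Gamma$ be the right hand side of the displayed formula. It is an ideal,
because $\mathfrak c_{nn'}\subset\mathfrak c_n\cap\mathfrak c_{n'}$. Its
elements, viewed as constant series, lie in $J$, so $\Gamma\subset I$. Being
finitely generated, $\Gamma$ is killed by a single $\mathfrak c_n^{\,m}$.
Hence no nonzero element of $A/\Gamma$ is killed by any $\mathfrak c_{n'}$.
Over a Noetherian ring, a power series which is a zero divisor is killed by a
nonzero constant \cite{Fields}. So no $[n](u)$ is a zero divisor in
$(A/\Gamma)[[u]]$, and all coefficients of elements of $J$ lie in $\Gamma$.
\end{proof}

Thus $I=0$ whenever $A$ is torsion free, as it is for complex cobordism and
for Landweber exact elliptic theories. The same holds for the Borel theories
of integral cohomology and, at odd primes, of connective Morava $K$-theory.
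These last two have no residue map: in $\cS^{-1}R$ the elements $p$ and
$v_n$, respectively, are invertible, so every $A$-linear map to $A$ is zero.
At the other extreme, $I=A$ for Borel cohomology with coefficients in $\Z/n$.

\subsection{Fixed points of subgroups of prime order}
Whatever is lost at the fixed points of the circle can be found on the
manifolds $M^{\Z/p}$. For $p\nmid n$ the series $[n](u)=nu+\cdots$ is
invertible in $A_{(p)}((u))$. So in every theory $\Res$ extends to a map
$\cS_p^{-1}R\to A_{(p)}$.

\begin{thm}\label{thm:plocal}
For every theory, every $\hso$-oriented $M$, every $\alpha\in\hso(M)$ and
every prime $p$, we have, with $Y=M^{\Z/p}$,
\[
  \kappa(\alpha)=\Res\int_{Y}\frac{\alpha|_Y}{e(\nu_Y)}
  \quad\text{in }A_{(p)}.
\]
These equations determine $\kappa(\alpha)\in A$.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:g} with $\cS'=\cS_p$, and note that
$A\to\prod_pA_{(p)}$ is injective.
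\end{proof}

\section{An Application to Symplectic Quotients}
\label{sec:appl}

Let a torus $T$ act on a closed connected symplectic manifold $M$, with
moment map $\mu:M\to\ft^*$. Assume that $\mu^{-1}(0)$ is nonempty and that
$T$ acts freely on it. Let $X=\mu^{-1}(0)/T$ have dimension $2s$, and define
$\kappa(\alpha)=\langle\alpha,[X]\rangle$ for $\alpha\in h_T(M)$. Let $N$ be
a common multiple of the orders of the finite stabilizers in $M$.

Write $\ft_x$ for the Lie algebra of the stabilizer of $x$. The pair
$(\ft_x,\mu(x)|_{\ft_x})$ takes only finitely many values. A small change of
level does not affect $[X]\in MU_*(M_T)$, so we may assume that
\begin{equation}\label{eq:generic}
  \mu(x)|_{\ft_x}\ne0\quad\text{whenever }\ft_x\neq0.
\end{equation}
Choose $\eta\in\ft$ whose vector field $\eta_M$ vanishes only on $M^T$. For a
component $F$ of $M^T$, give $\nu_F$ an invariant Hermitian metric. Write
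$v=\sum v_w$ for the decomposition of a normal vector by weights
$w\in\ft^*$, and put
\[
  P_F=\Big\{v\in\nu_F:\ \mu(F)+\sum_w\langle w,\eta\rangle\,|v_w|^2\,w=0\Big\}.
\]
Pairing the equation with $\eta$ shows that $P_F$ is compact. If $v\in P_F$,
then $\mu(F)$ vanishes on $\ft_v$. Applying \eqref{eq:generic} in a tubular
neighborhood of $F$ gives $\ft_v=0$. So the weights with $v_w\ne0$ span
$\ft^*$, and $P_F$ is cut out transversally. It is stably complex in the
horizontal direction, since $T\nu_F=HP_F\oplus\ft\oplus\ft^*$ along $P_F$; we
give $\ft\oplus\ft^*$ the same complex structure as in the splitting
$TM=q^*TX\oplus\ft\oplus\ft^*$. The orbifolds $P_F/T$ are the reduced linear
models of \cite{GGK}.

\begin{thm}\label{thm:JK}
Let $\xi_F\in MU_{2s}(F\times BT)$ be the image of $\Psi(P_F)$. For every
theory and every $\alpha\in h_T(M)$,
\[
  N^s\kappa(\alpha)=\sum_{F}\langle\alpha|_F,\xi_F\rangle.
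\]
The factor $N^s$ is optimal, already for $T=S^1$.
\end{thm}
\begin{proof}
We build the cobordism of \cite{GGK} inside $M\times[0,1]$, using a
deformation familiar from \cite{Paradan}. Choose disjoint tubular disc
neighborhoods $D_F$ of the components $F$, and an invariant Riemannian metric
which is the Hermitian metric on their fibers. Define $\Phi:M\to\ft^*$ by
$\langle\Phi,\zeta\rangle=(\zeta_M,\eta_M)$. Then
$\langle\Phi,\eta\rangle=|\eta_M|^2$, and on $D_F$ we have
$\Phi(v)=\sum\langle w,\eta\rangle|v_w|^2w$.

Let $r_t$ be a smooth equivariant homotopy from the identity of $M$ to a map
which projects each $D_F$ to $F$. For $c>0$ and $a\in\ft^*$ put
\[
  \mu_t=\mu\circ r_t+tc\,\Phi+t(1-t)a,\qquad
  W=\{(x,t)\in M\times[0,1]:\ \mu_t(x)=0\}.
\]
For large $c$ we have $\langle\mu_1,\eta\rangle>0$ outside the interiors of
the $D_F$, so $\mu_1^{-1}(0)$ is the disjoint union of the rescaled manifolds
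$c^{-1/2}P_F$. For generic $a$, Sard's theorem shows that $W$ is cut out
transversally. It is then a cobordism from $\mu^{-1}(0)$ to this union.

We check that $W$ is $N$-admissible when $a$ is small. The path $r_t(x)$ is
fixed by $\ft_x$, so $\mu(r_t(x))$ and $\mu(x)$ agree on $\ft_x$. Also
$\Phi(x)$ vanishes on $\ft_x$. By \eqref{eq:generic}, all stabilizers in $W$
are therefore finite, and their orders divide $N$. Along $W$ we have
\[
  HW\oplus\ft\oplus\ft^*\cong TM\oplus\R.
\]
This makes $HW$ stably complex of rank $2s+1$. It also shows that each
stabilizer acts faithfully on its slice in $W$, since it does so on $T_xM$.
So the free points are dense.

Theorem \ref{thm:psi} now gives $N^s[X]=\sum_F\Psi(P_F)$ in $MU_{2s}(M_T)$.
Each $P_F$ contracts to $F$ inside $D_F$, and the formula follows.

For optimality take $M=\PP(\C_0\oplus\C_1)\times Q$, with
$Q=\PP(\C_0\oplus\C_N)^s$. If the first factor has large enough area, a
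middle level of the moment map is equivariantly isotopic to
$S(\C_1)\times Q$. The class on $Q$ used in Proposition \ref{prop:sharp} then
vanishes at all fixed points of $M$ and has $\kappa(\alpha)=\pm1$ in
$\Z/N^s$.
\end{proof}

\end{document}
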